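\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{unthm}{Theorem}
\newtheorem*{uncor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\Ker}{Ker}

\title{On the triangulation of nearly aspherical 5-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davis, Fowler and Lafont asked whether a closed aspherical 5-manifold can fail to be triangulable. We do not settle this question, but we answer two weakened forms of it. First, we construct a word-hyperbolic group $\pi$ such that closed 5-manifolds with fundamental group $\pi$ and $\pi_2=\pi_3=0$ exist, and none of them can be triangulated. Second, we show that the answer is yes once the prime 2 is inverted, for the fundamental group of any closed, non-orientable, aspherical 5-manifold. We also prove that triangulability in dimension five is preserved by mod 2 homology equivalences.
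\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Objectives}

By work of Galewski--Stern \cite{GS,GSuniv}, Matumoto \cite{Mat} and Manolescu \cite{Man}, every dimension $n\geq 5$ contains closed manifolds that are not homeomorphic to simplicial complexes. Aspherical non-triangulable manifolds were found by Davis and Januszkiewicz \cite{DJ} in dimension four, and by Davis, Fowler and Lafont \cite{DFL} in all dimensions $n\geq 6$. The latter authors left dimension five open, and to our knowledge it is open still.

This paper falls short of an aspherical example. We approach one from two sides. Our main construction (Theorem \ref{Thm_Main}) is aspherical except for a single summand $S^1\times S^4$ in its orientation cover. We know of no earlier non-triangulable closed 5-manifold with $\pi_2=0$. Our second construction (Theorem \ref{Thm_Local}) gives manifolds that are aspherical except for 2-primary torsion in the higher homotopy groups.

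\subsection{Results}

The first example is integral, and its fundamental group has elements of order two.

\begin{unthm}[\ref{Thm_Main}]
There is a closed, non-triangulable 5-manifold $M$ whose orientation double cover is homeomorphic to $N\#(S^1\times S^4)$, where $N$ is a closed, locally $\CAT(-1)$ manifold. In particular, $\pi_1(M)$ is word-hyperbolic and $\pi_2(M)=\pi_3(M)=0$.
\end{unthm}

As in the aspherical situation, the fundamental group is responsible for the failure.

\begin{uncor}[\ref{Cor_Group}]
For this $M$, no closed 5-manifold with fundamental group $\pi_1(M)$ and vanishing $\pi_2$ is triangulable.
\end{uncor}

The second family of examples has prescribed fundamental group. For instance, $N$ below may be the product of the Klein bottle and the 3-torus.

\begin{uncor}[\ref{Cor_Primes}]
Let $N$ be a closed, non-orientable, aspherical 5-manifold.
\begin{enumerate}
\item There is a closed, non-triangulable 5-manifold with fundamental group $\pi_1(N)$ whose universal cover is $\Z[\frac12]$-acyclic.
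\item If $N$ is triangulable, then so is every closed 5-manifold with fundamental group $\pi_1(N)$ whose universal cover is $\F_2$-acyclic.
\end{enumerate}
\end{uncor}

Both corollaries use an invariance property that needs no hypothesis on fundamental groups.

\begin{unthm}[\ref{Thm_Invariance}]
Suppose a map between closed 5-manifolds induces an isomorphism on homology with $\F_2$ coefficients. Then the source is triangulable if and only if the target is.
\end{unthm}

\subsection{Techniques}

Hyperbolization applies only to polyhedra. As in \cite{DFL}, we therefore cut a non-triangulable manifold into triangulable material, hyperbolize relative to the boundary \cite{DJW,Bel}, and glue back by a homeomorphism. The choice of the cut is what differs here. We cut along a real projective 4-space, one side of which carries the exotic smooth structure of Cappell and Shaneson \cite{CS}. Since its universal cover is a sphere, the cut costs no homotopy below degree four.

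For homotopy equivalences, Theorem \ref{Thm_Invariance} follows quickly from the Siebenmann--Morita formula \eqref{Eqn_Morita}, and that case may be known to experts. The general case needs a localization argument of the kind used in Adams' mod $k$ Dold theorem \cite{Adams}. The second construction modifies the Galewski--Stern 5-manifold \cite{GSuniv}, using a non-smoothable rational homology sphere of Hambleton and Kreck \cite{HK} and the odd-dimensional surgery argument of Kervaire and Milnor \cite{KM}.

\subsection{Language}

Manifolds are topological unless stated otherwise, and closed manifolds are connected. A manifold is \textbf{triangulable} if it is homeomorphic to a simplicial complex, which need not be a $\PL$ manifold. In dimensions at most six we do not distinguish $\PL$ structures from smooth ones. For an abelian group $B$ and an orientation character $w$, the corresponding local system is $B^w$.

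Let $\Theta$ be the homology cobordism group of oriented homology 3-spheres, and let $\mu:\Theta\to\F_2$ be the Rokhlin homomorphism.

\subsection{Invariants}

We use the following facts from Kirby--Siebenmann \cite{KS}. A stable $\TOP$ bundle $\xi$ over $X$ has a class $\ks(\xi)\in H^4(X;\F_2)$, which is the obstruction to a $\PL$ reduction and is additive under Whitney sum. On a $\PL$ manifold $X$ without boundary and of dimension at least five, the isotopy classes of $\PL$ structures correspond to the elements of $H^3(X;\F_2)$. There is a 6-connected map
\begin{equation}\label{Eqn_GTOP}
(k_2,\ell_4):\G/\TOP\longrightarrow K(\F_2,2)\times K(\Z,4).
\end{equation}
For a degree one normal map $Y\to X$ of closed oriented 4-manifolds, $\ell_4$ evaluates to one eighth of the difference of the signatures, and
\begin{equation}\label{Eqn_Morita}
\ks(Y)-\ks(X)=\langle \ell_4+k_2^2,[X]\rangle\in\F_2 .
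\end{equation}
See \cite[Annex 3, Thm.~15.1]{KS}, and \cite[\S1.5]{Khan} for this formulation.

For a closed 5-manifold $M$, define
\[
\tau(M):=\langle Sq^1\ks(M),[M]\rangle=\langle w_1(M)\cup\ks(M),[M]\rangle\in\F_2 .
\]
Being a characteristic number, $\tau$ is an invariant of unoriented $\TOP$ bordism.

\section{Invariance of triangulability}

A closed manifold $M$ of dimension at least five is triangulable if and only if $\ks(M)$ lies in the image of $\mu_*:H^4(M;\Theta)\to H^4(M;\F_2)$ \cite{GS,Mat}. Every $\theta\in\Theta$ with $2\theta=0$ has $\mu(\theta)=0$ \cite{Man}. We record the known consequence in dimension five.

\begin{prop}[Galewski--Stern, Manolescu]\label{Prop_Tau}
A closed 5-manifold $M$ is triangulable if and only if $\tau(M)=0$.
\end{prop}

\begin{proof}
Represent the Poincar\'e dual of $\ks(M)$ by a loop $\gamma$. Then $\tau(M)=w_1(\gamma)$. By duality, $M$ is triangulable exactly when $[\gamma]\in H_1(M;\F_2)$ lifts to $H_1(M;\Theta^w)$.

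If $w_1(\gamma)=0$, a lift is given by $\gamma$ with the Poincar\'e sphere as coefficient. Suppose $w_1(\gamma)=1$ and a lift exists. Pushing it forward along $w_1:M\to\RP^\infty$ shows that
\[
\mu_*:H_1(\RP^\infty;\Theta^w)\longrightarrow H_1(\RP^\infty;\F_2)
\]
is non-zero. This map is the restriction of $\mu$ to $\{\theta\in\Theta: 2\theta=0\}$, contrary to Manolescu's theorem.
\end{proof}

\begin{thm}\label{Thm_Invariance}
Let $f:M\to N$ be a map of closed manifolds that induces an isomorphism on $H_*(-;\F_2)$. Then
\[
Sq^1\ks(M)=f^*Sq^1\ks(N).
\]
In particular, if the dimension is five, then $M$ is triangulable if and only if $N$ is.
\end{thm}

\begin{proof}
The manifolds have the same dimension $n$, and $f^*w_1(N)=w_1(M)$ by the Wu formula. Let $\nu_M$ and $\nu_N$ be the stable normal bundles, of virtual rank $-n$. Then
\[
\eta:=\nu_M-f^*\nu_N
\]
is an orientable stable $\TOP$ bundle of rank zero. Fix an orientation of it.

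The map of Thom spectra $M^{f^*\nu_N}\to N^{\nu_N}$ is a mod 2 homology equivalence of finite spectra, hence a 2-local equivalence. So the Pontryagin--Thom map of $N$ lifts to a map
\[
S^0\longrightarrow (M^{f^*\nu_N})_{(2)},
\]
whose mod 2 Hurewicz image corresponds to $[M]$. By Atiyah duality, the Spanier--Whitehead dual of $M^{f^*\nu_N}$ is $M^\eta$. We obtain a map $u:M^\eta\to S^0_{(2)}$ that pulls the generator of mod 2 cohomology back to the Thom class. Thus the degree of $u$ on a fiber is a unit of $\Z_{(2)}$, and we rescale $u$ to make this degree one.

Now $u$ is an oriented trivialization of the 2-localized stable spherical fibration of $\eta$. So the class of $\eta$ in the finite abelian group $[M,BS\G]$ vanishes after localization at 2. Therefore $m\eta$ is fiber homotopically trivial for some odd $m$, and it is pulled back along a map $g:M\to\G/\TOP$. By additivity,
\[
\ks(M)+f^*\ks(N)=\ks(\eta)=\ks(m\eta)\in g^*H^4(\G/\TOP;\F_2).
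\]
By \eqref{Eqn_GTOP}, the group $H^4(\G/\TOP;\F_2)$ is spanned by $k_2^2$ and the reduction of $\ell_4$. Both classes are annihilated by $Sq^1$. This proves the formula, and the last assertion follows from Proposition \ref{Prop_Tau}.
\end{proof}

\section{Building blocks}

\subsection{Gluing along projective space}

Cappell and Shaneson \cite{CS} constructed a closed smooth 4-manifold $Q$ that is homotopy equivalent to $\RP^4$ but not smoothly $s$-cobordant to it. The group of order two has trivial Whitehead group, so $Q$ is not smoothly $h$-cobordant to $\RP^4$ either. On the other hand, $Q$ is homeomorphic to $\RP^4$ \cite{Rub,HKT}. Fix a homeomorphism $h:Q\to\RP^4$.

\begin{prop}\label{Prop_Glue}
Let $R$ be a compact, connected $\PL$ 5-manifold with $\partial R=Q\sqcup\RP^4$. Let $M$ be the closed manifold obtained by identifying the two boundary components by $h$. Then $\tau(M)=1$.
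\end{prop}

\begin{proof}
Write $x$ for the generator of $H^1(\RP^4;\F_2)$. The homeomorphism $h\times\mathrm{id}$ transports the $\PL$ structure of $Q\times\R$ to $\RP^4\times\R$. The result differs from the product structure by a class $c\in H^3(\RP^4;\F_2)$.

Suppose $c=0$. Then $Q\times\R$ is $\PL$ homeomorphic to $\RP^4\times\R$. The region between $Q\times 0$ and a distant level $\RP^4\times s$ is then a $\PL$ $h$-cobordism, hence a smooth one. This is impossible, so $c=x^3$.

Cover $M$ by the interior of $R$ and a bicollar $\RP^4\times(-1,1)$ of the seam $i:\RP^4\to M$. Give the bicollar the product $\PL$ structure. The two structures agree on one component of the overlap and differ by $c$ on the other. So $\ks(M)$ is the Mayer--Vietoris coboundary of $(0,c)$, whose Poincar\'e dual is $i_*(c\cap[\RP^4])$. The seam is two-sided, so $i^*w_1(M)=w_1(\RP^4)=x$. Therefore
\[
\tau(M)=\langle x\cup x^3,[\RP^4]\rangle=1. \qedhere
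\]
\end{proof}

\subsection{A homology circle}

In this subsection, put $A:=\Z[\frac12]$.

\begin{lem}[Hambleton--Kreck]\label{Lem_Sphere}
There is a closed, oriented $A$-homology 4-sphere $V$ with $\ks(V)=1$.
\end{lem}

\begin{proof}
Let $E$ be the quotient of $S^2\times S^2$ by the product of the antipodal maps. It is smooth and orientable, with fundamental group of order two and Euler characteristic two. So it is an $A$-homology sphere. The image of the diagonal is a projective plane whose normal bundle is isomorphic to its tangent bundle. Hence its dual class $y\in H^2(E;\F_2)$ has $y^2\neq 0$.

By \eqref{Eqn_GTOP}, there is a degree one normal map to $E$ with $k_2=y$ and $\ell_4=0$. Its surgery obstruction lies in $L_4(\Z[\Z/2])\cong\Z^2$, which is detected by the signature differences of the map and of its double cover \cite[\S13A]{Wall}. Both differences vanish, since signature is multiplicative in finite covers of closed manifolds. Topological surgery works in dimension four for finite fundamental groups \cite{FQ}. So the map is normally bordant to a homotopy equivalence $V\to E$, and $\ks(V)=1$ by \eqref{Eqn_Morita}.
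\end{proof}

The next lemma is the argument of \cite[\S5]{KM} with coefficients in $A$. Inverting 2 removes the need for a spin hypothesis.

\begin{lem}\label{Lem_Surgery}
Let $C$ be a compact, simply connected 5-manifold whose boundary components are $A$-homology spheres. Then surgeries on interior 2-spheres convert $C$ into a simply connected manifold with $H_2(-;A)=0$.
\end{lem}

\begin{proof}
Homology has coefficients in $A$ unless indicated. Up to a unit of $A$, every class $\alpha\in H_2(C)$ is twice an element of $\pi_2(C)$. Since $w_2$ vanishes on such an element, it is represented by an embedded $S^2\times D^3$.

Let $C_0$ be the complement of its interior, and let $C'=C_0\cup(D^3\times S^2)$ be the result of surgery. Both are simply connected. Let $l$ and $m$ be the classes of $S^2\times *$ and $*\times S^2$ in $H_2(C_0)$. Then $H_2(C')=H_2(C_0)/Al$, and there is an exact sequence
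\[
H_3(C)\xrightarrow{\ \cdot\,\alpha\ }A\xrightarrow{\ m\ }H_2(C_0)\longrightarrow H_2(C)\longrightarrow 0
\]
in which $l$ maps to $\alpha$.

\emph{Suppose $\alpha$ generates a free direct summand.} Since $H_2(\partial C)=0$, the map $H_3(C)\to H_3(C,\partial C)\cong H^2(C)$ is onto. So some class meets $\alpha$ with intersection number one, and $m=0$. Hence $H_2(C')\cong H_2(C)/A\alpha$. In this way we can remove the free part of $H_2(C)$ without changing its torsion.

\emph{Suppose $H_2(C)$ is finite and $\alpha\neq 0$.} Now the first map in the sequence is zero. So $m$ has infinite order, $H_2(C_0;\Q)=\Q m$, and the torsion of $H_2(C_0)$ injects into $H_2(C)$. The kernel of
\[
H_2(S^2\times S^2;\Q)\longrightarrow H_2(C_0;\Q)
\]
is an isotropic line, so it is spanned by one of the two factors. It does not contain the second factor, so $l$ is a torsion element. Also $l\neq 0$, because it maps to $\alpha$. Hence the torsion subgroup of $H_2(C')$ is smaller than $H_2(C)$.

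Alternating the two kinds of surgery completes the proof.
\end{proof}

Let $T$ be the non-orientable $D^4$-bundle over $S^1$. Every orientation-reversing loop in a 5-manifold is homotopic to the core of an embedded copy of $T$.

\begin{prop}\label{Prop_Circle}
There is a closed, non-orientable 5-manifold $P$ with $\pi_1(P)=\Z$ and $\tau(P)=1$, having the following property. If the core of $T\subset P$ generates $\pi_1(P)$, then the universal cover of $P^\circ:=P-\mathrm{int}\,T$ is $A$-acyclic.
\end{prop}

\begin{proof}
Take two copies, with the same orientation, of the manifold $V$ from Lemma \ref{Lem_Sphere}. The oriented $\TOP$ bordism group in dimension four is detected by the signature and $\ks$ \cite{FQ}. So $V\sqcup V$ is the oriented boundary of a compact 5-manifold $C$. By surgeries in the interior we make $C$ connected and simply connected. By Lemma \ref{Lem_Surgery} we also arrange $H_2(C;A)=0$. Duality gives $H_3(C;A)=0$ and $H_4(C;A)=A$, generated by either boundary component. Thus both inclusions $V\to C$ are $A$-homology equivalences.

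Form $P$ by identifying the boundary components by the identity of $V$. By van Kampen's theorem, $\pi_1(P)=\Z$. The orientation of $C$ does not extend across the seam, so the two-sided submanifold $V$ is dual to $w_1(P)$. Therefore
\[
\tau(P)=\langle\ks(P),[V]\rangle=\ks(V)=1.
\]

The universal cover $\widetilde P$ is a bi-infinite chain of copies of $C$. So it has the $A$-homology of $S^4$, with generator $[V]$. By general position, $\pi_1(P^\circ)=\Z$, and $\widetilde{P^\circ}$ is obtained from $\widetilde P$ by removing an open tube around a line. The only non-zero homology group of the pair $(\widetilde P,\widetilde{P^\circ})$ is $A$ in degree four. The class $[V]$ maps to a generator of it, because the line meets $V$ algebraically once. Hence $\widetilde{P^\circ}$ is $A$-acyclic.
\end{proof}

\section{Nearly aspherical 5-manifolds}

\begin{thm}\label{Thm_Main}
There is a closed, non-triangulable 5-manifold $M$ whose orientation double cover is homeomorphic to $N\#(S^1\times S^4)$, where $N$ is a closed, locally $\CAT(-1)$ manifold. In particular, $\pi_1(M)$ is word-hyperbolic and $\pi_2(M)=\pi_3(M)=0$.
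\end{thm}

\begin{cor}\label{Cor_Group}
Let $M$ be the manifold constructed for Theorem \ref{Thm_Main}. Every closed 5-manifold $M'$ with $\pi_1(M')\cong\pi_1(M)$ and $\pi_2(M')=0$ is homotopy equivalent to $M$ and is not triangulable.
\end{cor}

Away from 2, non-orientability is the only restriction. It is a necessary one, by Proposition \ref{Prop_Tau}.

\begin{thm}\label{Thm_Local}
Let $N$ be a closed, non-orientable 5-manifold. There are a closed, non-triangulable 5-manifold $M$ and a map $f:M\to N$ that induces an isomorphism on $\pi_1$, and on $\pi_i\otimes\Z[\frac12]$ for all $i\geq 2$.
\end{thm}

\begin{cor}\label{Cor_Primes}
Let $N$ be a closed, non-orientable, aspherical 5-manifold.
\begin{enumerate}
\item There is a closed, non-triangulable 5-manifold with fundamental group $\pi_1(N)$ whose universal cover is $\Z[\frac12]$-acyclic.
\item If $N$ is triangulable, then so is every closed 5-manifold with fundamental group $\pi_1(N)$ whose universal cover is $\F_2$-acyclic.
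\end{enumerate}
\end{cor}

\begin{rem}
Neither theorem answers the question of \cite{DFL}. By Corollary \ref{Cor_Primes}(2), the 2-torsion in Theorem \ref{Thm_Local} cannot be removed when $N$ is aspherical and triangulable. In Theorem \ref{Thm_Main}, the group has elements of order two and $\pi_4(M)\neq 0$. A finite cover with torsion-free fundamental group has even degree, so it has $\tau=0$ and is triangulable.
\end{rem}

\subsection{Proofs in the integral case}

We use relative strict hyperbolization \cite{CD,DJW,Bel} in the following form. Let $W$ be a compact $\PL$ $n$-manifold with boundary components $Y_1,\dots,Y_k$. Cone off each $Y_j$ and apply the Charney--Davis construction. The result is a finite, piecewise hyperbolic, locally $\CAT(-1)$ complex $H$ with distinguished vertices $v_1,\dots,v_k$. The link of $v_j$ is $\PL$ homeomorphic to $Y_j$, and $H$ is a $\PL$ $n$-manifold without boundary away from these vertices.

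\begin{proof}[Proof of Theorem \ref{Thm_Main}]
The smooth manifolds $Q$ and $\RP^4$ are homotopy equivalent, so they have the same Stiefel--Whitney numbers. Hence $Q\sqcup\RP^4=\partial W$ for a compact smooth 5-manifold $W$.

Let $H$ be the hyperbolization above, and let $R$ be the complement of small open cone neighborhoods of $v_1$ and $v_2$. Then $R$ is a compact $\PL$ manifold with boundary $Q\sqcup\RP^4$. Since $\RP^4$ does not bound, both boundary components lie in one component of $R$. We discard any other components of $R$ and $H$. Glue $Q$ to $\RP^4$ by $h$ to obtain $M$. By Propositions \ref{Prop_Glue} and \ref{Prop_Tau}, $M$ is not triangulable.

Let $\widehat R$ be the orientation double cover of $R$. Its two boundary components are the universal covers of $Q$ and $\RP^4$, and both are homeomorphic to $S^4$. Coning them off gives a closed, orientable manifold $N$. It is a double cover of $H$ branched at $v_1$ and $v_2$, and we give it the lifted piecewise hyperbolic metric.

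Away from the two branch points, $N$ is locally isometric to $H$. The link of a branch point doubly covers the link of some $v_j$, which is $\CAT(1)$. So the covering link is compact and locally $\CAT(1)$. It has no closed local geodesic of length less than $2\pi$, since such a curve would project to one in the link of $v_j$. Hence it is $\CAT(1)$. By the link condition \cite[Ch.~II.5]{BH}, $N$ is locally $\CAT(-1)$. In particular, $N$ is aspherical and $\pi_1(N)$ is word-hyperbolic.

The orientation double cover of $M$ is obtained from $\widehat R$ by identifying its two boundary spheres. Since $\widehat R$ is $N$ minus two open balls, and the result is orientable, this cover is $N\#(S^1\times S^4)$. So $\pi_1(M)$ contains $\pi_1(N)*\Z$ with index two, and it is word-hyperbolic.

Finally, removing a discrete family of balls from the contractible 5-manifold $\widetilde N$ leaves a 3-connected space. The universal cover of $M$ is a tree of such spaces joined along 4-spheres. So it is 3-connected as well.
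\end{proof}

For the corollary we need two results on Poincar\'e complexes $X$ of dimension $n\geq 3$ with $(n-2)$-connected universal cover.
\begin{enumerate}
\item[(a)] The homotopy type of $X$ is determined by the isomorphism class of the triple consisting of $\pi_1(X)$, the orientation character $w$, and the image of $[X]$ in $H_n(\pi_1(X);\Z^w)$ \cite{BB}.
\item[(b)] If $\pi_1(X)$ is a non-trivial free product, then $X$ is a non-trivial connected sum of two complexes of the same kind \cite{BBH}.
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{Cor_Group}]
Write $\pi=\pi_1(M)$ and $\Gamma=\pi_1(R)$, and let $w$ be the orientation character of $M$. Let $a,b\in\Gamma$ generate the groups of the two boundary components. They reverse orientation, so they have order two. Thus
\[
\Gamma=\pi_1(N)\rtimes\langle a\rangle,\qquad
\pi=\langle\,\Gamma,t\mid tat^{-1}=b\,\rangle .
\]

\emph{We first compute $H_5(\pi;\Z^w)$.} Attach a copy of $\RP^\infty$ to $R$ along each boundary component. The resulting space has a double cover homotopy equivalent to $N$, so it is aspherical. Identifying the two copies of $\RP^\infty$ gives a graph of aspherical spaces with $\pi_1$-injective edge maps. Hence
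\[
B\pi\simeq M\cup_{\RP^4}\RP^\infty .
\]
Since $H_5(\RP^\infty;\Z^w)=0$, the group $H_5(\pi;\Z^w)$ injects into
\[
H_5(B\pi,\RP^\infty;\Z^w)\cong H_5(R,\partial R;\Z^w)=\Z .
\]
The image $z\in H_5(\pi;\Z^w)$ of $[M]$ maps to a generator. So $H_5(\pi;\Z^w)=\Z z$.

\emph{Next we consider $M'$.} Identify $\pi_1(M')$ with $\pi$. Let $w'$ be the orientation character of $M'$, and let $z'\in H_5(\pi;\Z^{w'})$ be the image of $[M']$. Because $\pi_2(M')=0$, there are isomorphisms of abelian groups
\[
\pi_3(M')\cong H_3(M';\Z\pi)\cong H^2(M';\Z\pi)\cong H^2(\pi;\Z\pi).
\]
The same isomorphisms for $M$ show that the last group vanishes. So the universal cover of $M'$ is 3-connected.

Apply (b) to the double cover of $M'$ with fundamental group $\Ker w=\pi_1(N)*\Z$. The group $\pi_1(N)$ has one end. By uniqueness of free product decompositions, one summand has a conjugate of $\pi_1(N)$ as its fundamental group, and the other has fundamental group $\Z$. The first summand has a 3-connected universal cover with one end, so it is aspherical by duality. It is therefore homotopy equivalent to $N$. Consequently $w'$ is trivial on $\pi_1(N)$, and the transfer of $z'$ generates
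\[
H_5(\Ker w;\Z^{w'})=H_5(N;\Z)=\Z .
\]

The transfer of $z'$ is fixed by the action of $a$. As $a$ reverses the orientation of $N$, it acts on this group by $-w'(a)$. Hence $w'(a)=-1$, and $w'=w$ on $\Gamma$. There is an automorphism of $\pi$ that fixes $\Gamma$ and sends $t$ to $ta$. Changing our identification by it if necessary, we obtain $w'=w$ on $\pi$.

Now $z'=kz$ for some integer $k$. Since the transfer of $z'$ is a generator, $k=\pm1$. By (a), $M'$ is homotopy equivalent to $M$. By Theorem \ref{Thm_Invariance}, $M'$ is not triangulable.
\end{proof}

\subsection{Proofs in the case where two is inverted}

\begin{proof}[Proof of Theorem \ref{Thm_Local}]
If $\tau(N)=1$, take $M=N$. Suppose $\tau(N)=0$. Embed $T$ in $N$ along an orientation-reversing loop. With $P^\circ$ as in Proposition \ref{Prop_Circle}, form the circle sum
\[
M:=(N-\mathrm{int}\,T)\cup_{\partial T}P^\circ .
\]
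Attaching $T\times[0,1]$ to $(N\sqcup P)\times[0,1]$ along the two copies of $T$ at one end gives a bordism from $N\sqcup P$ to $M$. So $\tau(M)=\tau(N)+\tau(P)=1$, and $M$ is not triangulable.

The inclusion $\partial T\to P^\circ$ is an isomorphism on $\pi_1$, and $T\simeq S^1$. So the identity of $\partial T$ extends to a map $g:P^\circ\to T$, which is an isomorphism on $\pi_1$. By Proposition \ref{Prop_Circle}, $g$ is a homology equivalence with coefficients in $\Z[\frac12][\pi_1(T)]$, and hence with coefficients in any module over this ring.

Extend $g$ by the identity to a map $f:M\to N$. By van Kampen's theorem, $f$ is an isomorphism on $\pi_1$. By the Mayer--Vietoris sequence, its lift to the universal covers is a $\Z[\frac12]$-homology equivalence. The assertion about the higher homotopy groups follows from Serre's form of the Whitehead theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_Primes}]
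Part (1) follows from the preceding proof, since $\widetilde N$ is contractible. For part (2), let $M$ be a closed 5-manifold with fundamental group $\pi_1(N)$ and $\F_2$-acyclic universal cover. The classifying map $M\to N$ has $\F_2$-acyclic homotopy fiber, so it is a mod 2 homology equivalence. Theorem \ref{Thm_Invariance} applies.
\end{proof}

\end{document}
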